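\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\X}{{\rm X}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CD}{{\sf CD}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\MCP}{{\sf MCP}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Iso}{{\rm Iso}}
\newcommand{\Hess}{{\rm Hess}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Finsler Ricci limits and \(\CD\) spaces\\ whose isometry group is not a Lie group}
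\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The isometry group of a Ricci limit space, and more generally of an \(\RCD(K,N)\) space, is a Lie group. We prove that this fails under the curvature-dimension condition \(\CD(K,N)\) alone, for every \(K\in\R\) and \(N\in(2,\infty)\), and that it fails even for limits of smooth closed Finsler manifolds. Given \(n\geq2\) and \(N>n+1\), we exhibit reversible Finsler structures on \(\Sph^1\times\Sph^n\) with \(\Ric\geq0\) and \(\Ric_N\geq0\) that converge to a compact space whose isometry group is the infinite product \({\rm O}(n+1)^\N\). All these isometries preserve the limit measure, and the limit is a manifold outside a countable set.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{General overview}
By the theorem of Myers and Steenrod \cite{MS}, the isometries of a Riemannian manifold form a Lie group, and the same is true of Finsler manifolds \cite{DH}. Several classes of singular spaces with curvature bounded from below share this property. It was proved for Alexandrov spaces by Fukaya and Yamaguchi \cite{FY}, for non-collapsed Ricci limit spaces by Cheeger and Colding \cite{CC}, for all Ricci limit spaces by Colding and Naber \cite{CN}, and for \(\RCD(K,N)\) spaces by Guijarro and Santos-Rodr\'iguez \cite{GS} and by Sosa \cite{Sosa}.

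The curvature-dimension condition \(\CD(K,N)\) of Lott, Sturm and Villani \cite{LV,Sturm} also allows Finsler geometries. For \(\CD(K,N)\) spaces, Sosa \cite{Sosa} obtained the Lie property under additional assumptions on the tangent cones and on the branching of geodesics. He also showed that it can fail under the weaker measure contraction property \(\MCP(K,N)\). This leaves open whether the isometry group of every \(\CD(K,N)\) space is a Lie group, and in particular whether the Colding--Naber theorem has a Finsler counterpart. We answer both questions in the negative. Our results are the following.
\begin{itemize}
\item[1)] For \(n\geq2\) and \(N>n+1\), there is a \textbf{limit of smooth closed Finsler manifolds} of dimension \(n+1\), with \(\Ric\geq0\) and \(\Ric_N\geq0\), whose isometry group is \({\rm O}(n+1)^\N\) (Theorem \ref{thm:main}).
\item[2)] \textbf{Every compact metrisable abelian group}, for instance the infinite torus or the \(p\)-adic integers, acts effectively by measure-preserving isometries on one fixed three-dimensional \(\CD(0,N)\) space (Corollary \ref{cor:abelian}).
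\item[3)] For \textbf{every \(K\in\R\) and \(N\in(2,\infty)\)}, there is a compact \(\CD(K,N)\) space for which neither the isometries nor the measure-preserving isometries form a Lie group (Theorem \ref{thm:allKN}).
\end{itemize}
We do not treat the range \(N\leq2\). Our limit spaces have the shape of a necklace, as does Sosa's example. Section \ref{sec:bib} discusses this and the other earlier constructions that are related to ours.

\subsection{Contents of this work}
\subsubsection*{A family of Finsler structures}
Let \(h\geq0\) be a smooth function of one variable and \(\eps>0\). On \(\R\times\Sph^n\), we assign to a tangent vector \((u,w)\) at the point \((x,\theta)\) the length
\[
F_\eps(u,w)=\max_{|p|\leq1}\Big\{pu+|w|\sqrt{\eps^2(1-p^2)+h(x)^2(1-p^2)^2}\Big\}.
\]
Two different radii are attached to the sphere \(\{x\}\times\Sph^n\). Its actual radius is \(\sqrt{\eps^2+h(x)^2}\). On the other hand, the Riemannian metric that osculates \(F_\eps\) in the direction \(\partial_x\) is a product, in which all the spheres have radius \(\eps\). The curvature in the direction of the lines \(\R\times\{\theta\}\) depends only on the second radius, and this leaves room for the first one to vary.

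\subsubsection*{The curvature estimate}
The main step is Theorem \ref{thm:curv}. If \((h')^2+|hh''|\leq\delta\), then every unit vector \((u,w)\) satisfies
\[
\big|\Ric(u,w)-(n-1)|w|^2\big|\leq C_n\,\delta\,|w|^2,
\]
and the terms that the product measure adds to the weighted Ricci curvature obey the same bound. The constant \(C_n\) does not depend on \(\eps\). No concavity is required of \(h\), which may therefore have infinitely many zeros and local maxima. The proof takes place on the cotangent bundle, where the geodesic flow is described by two scalar quantities that solve an autonomous system in the variable \(\log h\).

\subsubsection*{The limit space}
As \(\eps\searrow0\), the spheres over the zeros of \(h\) collapse to points, while the other ones survive. Each component of \(\{h>0\}\) thus gives rise to a \textbf{bead}. The distance between points of different beads does not depend on their spherical coordinates, so that the beads can be rotated independently (Proposition \ref{prop:action}). For our choice of \(h\) there are no other isometries (Proposition \ref{prop:full}).

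\section{Preliminaries}
We write \(\N\coloneqq\{1,2,\ldots\}\) and \(\T\coloneqq\R/\Z\), and \(\Sph^n\subseteq\R^{n+1}\) is the round unit sphere. The parameter \(N\) is always finite.

\subsection{Metric measure spaces}
In this paper, a \textbf{metric measure space} \((\X,\sfd,\mm)\) is a compact metric space with a Borel probability measure of full support. We equip its \textbf{isometry group} \(\Iso(\X,\sfd)\), and the subgroup \(\Iso(\X,\sfd,\mm)\) of measure-preserving isometries, with the topology of uniform convergence. Recall that a Lie group has \textbf{no small subgroups}: some neighbourhood of the identity contains no non-trivial subgroup.

Given \(K\in\R\), \(N>1\), \(t\in[0,1]\), and \(\ell\geq0\), we put
\[
\tau^{(t)}_{K,N}(\ell)\coloneqq t^{1/N}\bigg(\frac{\sin\big(t\ell\sqrt{K/(N-1)}\big)}{\sin\big(\ell\sqrt{K/(N-1)}\big)}\bigg)^{1-1/N}.
\]
This is to be read as \(t\) if \(K\ell^2=0\), as \(+\infty\) if \(K\ell^2\geq(N-1)\pi^2\), and with \(\sinh\) and \(|K|\) in place of \(\sin\) and \(K\) if \(K<0\).

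\begin{definition}[Curvature-dimension condition \cite{Sturm}]
A metric measure space \((\X,\sfd,\mm)\) is a \textbf{\(\CD(K,N)\) space} if for any two probability measures \(\rho_0\mm\), \(\rho_1\mm\) there exist a \(W_2\)-optimal coupling \(\boldsymbol\pi\) and a \(W_2\)-geodesic \((\rho_t\mm)_{t\in[0,1]}\) between them such that
\[
\int\rho_t^{1-1/N'}\,\d\mm\geq\int\Big[\tau^{(1-t)}_{K,N'}(\sfd(y,y'))\rho_0(y)^{-1/N'}+\tau^{(t)}_{K,N'}(\sfd(y,y'))\rho_1(y')^{-1/N'}\Big]\d\boldsymbol\pi(y,y')
\]
for all \(t\in[0,1]\) and \(N'\geq N\).
\end{definition}

The condition becomes weaker as \(K\) decreases, and multiplying \(\sfd\) by \(c>0\) turns \(K\) into \(K/c^2\). Spaces \((\X_k,\sfd_k,\mm_k)\) converge to \((\X,\sfd,\mm)\) in the \textbf{measured Gromov--Hausdorff sense} if there are Borel \(\eps_k\)-isometries \(q_k\colon\X_k\to\X\), with \(\eps_k\to0\), such that \((q_k)_\#\mm_k\to\mm\) weakly.

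\begin{theorem}[Stability {\cite[Theorem 3.1]{Sturm}}]\label{thm:stab}
Let \(K\in\R\), \(N>1\), and \(L>0\) satisfy \(KL^2<(N-1)\pi^2\). Then any measured Gromov--Hausdorff limit of \(\CD(K,N)\) spaces of diameter at most \(L\) is a \(\CD(K,N)\) space.
\end{theorem}

\subsection{Finsler manifolds}
We refer to \cite{OhtaBook} for the following material. By a \textbf{Finsler structure} on a manifold \(M\) we mean a function \(F\colon TM\to[0,\infty)\) that is smooth off the zero section, is a norm on each tangent space, and for which the fibrewise Hessian \(g_v\coloneqq\Hess_v(F^2/2)\) is positive definite at every \(v\neq0\). In particular, all our Finsler structures are reversible. We shall use three standard facts.
\begin{itemize}
\item A field of norms \(F\) is a Finsler structure if and only if the dual norm \(F^*\) has the same properties on \(T^*M\). The \textbf{Legendre transform} \(v\mapsto\xi\coloneqq g_v(v,\cdot)\) is a diffeomorphism between the two unit sphere bundles, and \(g^*_\xi\coloneqq\Hess_\xi((F^*)^2/2)\) is the scalar product dual to \(g_v\).
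\item Under the Legendre transform, unit-speed geodesics correspond to the orbits in \(\{F^*=1\}\) of the Hamiltonian flow of \(F^*\).
\item Along a unit-speed geodesic \(\gamma\) there is a covariant derivative \(\nabla_t\), compatible with \(g_{\dot\gamma}\), with \(\nabla_t\dot\gamma=0\). The variation field \(Y\) of a family of geodesics satisfies \(\nabla_t^2Y+\mathcal R_{\dot\gamma}Y=0\), where \(\mathcal R_v\) is a \(g_v\)-symmetric endomorphism with \(\mathcal R_vv=0\). These objects are preserved by isometries.
\end{itemize}
The \textbf{Ricci curvature} is \(\Ric(v)\coloneqq{\rm tr}\,\mathcal R_v\).

\begin{definition}[Weighted Ricci curvature \cite{Ohta}]\label{def:RicN}
Let \((M,F)\) be a Finsler manifold, \(\mm\) a measure with smooth positive density, and \(N>\dim M\). Along a unit-speed geodesic \(\gamma\), define \(\psi(t)\) by the identity of densities \(\mm=e^{-\psi(t)}{\rm vol}_{g_{\dot\gamma(t)}}\) on \(T_{\gamma(t)}M\). Then
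\[
\Ric_N(\dot\gamma)\coloneqq\Ric(\dot\gamma)+\ddot\psi-\frac{\dot\psi^2}{N-\dim M}.
\]
\end{definition}

Note that \(\Ric\), \(\dot\psi\), and \(\ddot\psi\) are smooth functions of the unit vector \(\dot\gamma(t)\).

\begin{theorem}[Ohta {\cite[Theorem 1.2]{Ohta}}, {\cite[Chapter 18]{OhtaBook}}]\label{thm:Ohta}
Let \((M,F)\) be a complete connected Finsler manifold with \(2\leq\dim M<N\), and \(\mm\) a measure with smooth positive density. Let \(\Omega\subseteq M\) be a compact set that is the closure of its interior, has \(\mm(\Omega)=1\), and contains every minimising geodesic between two of its points. If \(\Ric_N(v)\geq K\) for all unit vectors \(v\) over \(\Omega\), then \(\Omega\) is a \(\CD(K,N)\) space with the restricted distance and measure.
\end{theorem}

The references state this for \(\Omega=M\), which is the case needed for Theorem \ref{thm:main}. Their proof integrates a Jacobian inequality along the minimising geodesics of the optimal transport, and uses the curvature bound only along those geodesics. It therefore gives the statement above, which we need for Theorem \ref{thm:allKN}.

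\section{Finsler structures on cylinders}\label{sec:cyl}
Throughout this section we fix \(n\in\N\) and a smooth function \(h\colon\R\to[0,\infty)\). We let
\[
M\coloneqq\R\times\Sigma,\qquad\text{where }\Sigma\coloneqq\Sph^n\text{ if }n\geq2\text{ and }\Sigma\coloneqq\R\text{ if }n=1,
\]
and we equip \(M\) with the product measure \(\d x\otimes{\rm vol}_\Sigma\). Points, vectors, and covectors are written as \((x,\theta)\), \((u,w)\), and \((p,\eta)\), respectively. We set \(J\coloneqq|\eta|\), where \(|\cdot|\) is the Riemannian norm of \(\Sigma\).

\subsection{Construction}
\begin{definition}[The structures \(F_\eps\)]\label{def:F}
Given \(\eps\geq0\) and \((u,w)\in T_{(x,\theta)}M\), we define
\begin{equation}\label{eq:F}
F_\eps(u,w)\coloneqq\max_{|p|\leq1}\Big\{pu+|w|\sqrt{\eps^2(1-p^2)+h(x)^2(1-p^2)^2}\Big\}.
\end{equation}
\end{definition}

The function \(F_\eps\) is invariant under the isometries of \(\Sigma\), even in \(u\) and in \(w\) separately, and non-decreasing in \(\eps\). Directly from \eqref{eq:F}, we have \(F_\eps\leq F_0+\eps|w|\) and
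\begin{equation}\label{eq:Fbounds}
\max\Big\{|u|,\sqrt{\eps^2+h^2}\,|w|\Big\}\leq F_\eps(u,w)\leq|u|+\sqrt{\eps^2+h^2}\,|w|.
\end{equation}

In the rest of this section \(\eps>0\). We introduce the following functions of \(x\) and \(J\):
\begin{equation}\label{eq:rsz}
r\coloneqq\sqrt{\eps^4+4h^2J^2},\qquad s\coloneqq\frac{2J^2}{\eps^2+r},\qquad z\coloneqq\frac{\eps^2}{r}\in(0,1].
\end{equation}
Thus \(s\) is the non-negative solution of
\begin{equation}\label{eq:quad}
\eps^2s+h^2s^2=J^2,
\end{equation}
and \(r=\eps^2+2h^2s\). Differentiating with respect to \(J\), we find
\begin{equation}\label{eq:sJ}
s_J=\frac{2J}{r},\qquad s_{JJ}=\frac{2z^2}{r},\qquad Js_J=s(1+z).
\end{equation}

\begin{lemma}[The dual norm]\label{lem:Finsler}
Let \(\eps>0\). Then \(F_\eps\) is a complete Finsler structure on \(M\), and
\[
\{F_\eps^*\leq1\}=\{G\leq1\},\qquad\text{where }G\coloneqq p^2+s.
\]
\end{lemma}
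\begin{proof}
By \eqref{eq:quad}, we have \(G\leq1\) exactly when \(|p|\leq1\) and \(J^2\leq\eps^2(1-p^2)+h^2(1-p^2)^2\). Hence \(\{G\leq1\}\) is compact in each cotangent space, and its support function is \(F_\eps\).

The function \(G\) is smooth on the whole of \(T^*M\), because \eqref{eq:rsz} involves only \(J^2=|\eta|^2\). It is even and vanishes on the zero section. The Hessian of \(\eta\mapsto s\) has the eigenvalue \(2z^2/r\) in the direction of \(\eta\) and \(2/r\) in the orthogonal directions, and it equals \(2\eps^{-2}{\rm Id}\) at \(\eta=0\). Therefore the fibrewise Hessian of \(G\) is positive definite. The sets \(\{G\leq1\}\) thus form a smooth family of symmetric convex bodies whose boundaries are smooth and have positive definite second fundamental form. This means that their Minkowski functional \(F_\eps^*\) is dual to a Finsler structure. Completeness follows from \eqref{eq:Fbounds}.
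\end{proof}

\subsection{Geodesics and Jacobi fields}
We call a unit vector \textbf{generic} if its Legendre transform \((p,\eta)\) has \(p\neq0\) and \(\eta\neq0\), so that \(0<s<1\). Generic vectors are open and dense in the unit sphere bundle. We put
\begin{equation}\label{eq:EW}
E\coloneqq2-s(1-z),\qquad W\coloneqq s(1+z)+2(1-s)z^2,
\end{equation}
and
\begin{equation}\label{eq:Uab}
U\coloneqq\frac{4(1-s)}{E^2},\qquad a\coloneqq\frac12\log\frac{\eps^2E^3}{4zW},\qquad b\coloneqq\frac12\log\frac{\eps^2E}{2z}.
\end{equation}
For \(s,z\in[0,1]\) we have \(1\leq2-s\leq E\leq2\), whence \(0\leq U\leq1\). From now on, a prime denotes the derivative with respect to \(x\) \emph{at fixed \(J\)}, and a dot denotes the derivative with respect to time.

\begin{proposition}[Formula for the Ricci curvature]\label{prop:Ric}
Let \(\eps>0\) and let \(\gamma=(x,\theta)\) be a unit-speed geodesic of \(F_\eps\), restricted to an interval on which \(\dot\gamma\) is generic. Put \(\omega\coloneqq|\dot\theta|\). Then \(J\) is constant along \(\gamma\) and the following hold:
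\begin{itemize}
\item[\(\rm i)\)] {\sc Velocity.} We have \(\dot x^2=U\), \(\ddot x=U'/2\), \(\omega=Je^{-2b}\), and
\begin{equation}\label{eq:omega}
h^2\omega^2=\frac{1-z^2}{E^2}\geq\frac{1-z}{4}.
\end{equation}
\item[\(\rm ii)\)] {\sc Weight.} The function \(\psi\) of Definition \ref{def:RicN} is \(\psi=a+(n-1)b\).
\item[\(\rm iii)\)] {\sc Curvature.} We have \(\Ric(\dot\gamma)=\kappa_1+(n-1)\kappa_2\), where
\begin{equation}\label{eq:kappa}
\begin{split}
\kappa_1&=-U\big(a''+(a')^2\big)-\tfrac32U'a'-\tfrac12U'',\\
\kappa_2&=\omega^2-U\big(b''+(b')^2\big)-\tfrac12U'b'.
\end{split}
\end{equation}
\end{itemize}
\end{proposition}
\begin{proof}
\ \\
\textbf{Step 1.} On the hypersurface \(\{F_\eps^*=1\}=\{G=1\}\), the derivative of \(F_\eps^*\) along the radial vector field is \(1\), while that of \(G\) is \(2p^2+Js_J=E\) by \eqref{eq:sJ}. Hence
\begin{equation}\label{eq:dF}
\d F_\eps^*=E^{-1}\,\d G\quad\text{ on }\{F_\eps^*=1\}.
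\end{equation}
Since \(F_\eps^*\) is a function of \((x,p,J)\), the \(T^*\Sigma\)-component of its Hamiltonian vector field is \(\partial_JF_\eps^*\) times the generator of the unit-speed geodesic flow of \(\Sigma\). It follows that \(J\) is constant, that \(\theta\) moves along a geodesic of \(\Sigma\), and that
\[
\dot x=\frac{2p}{E}\neq0,\qquad\omega=\frac{s_J}{E}=\frac{2J}{rE}.
\]
These formulas give i), because \(p^2=1-s\), \(rE/2=e^{2b}\), and \(4h^2J^2=r^2-\eps^4\). The identity \(\ddot x=U'/2\) is obtained by differentiating \(\dot x^2=U\) and dividing by \(\dot x\).

If \(n\geq2\), we choose an orthonormal basis \(e_0,\ldots,e_n\) of \(\R^{n+1}\) with \(\theta=\cos\vartheta\,e_0+\sin\vartheta\,e_1\) and \(\dot\vartheta=\omega\). If \(n=1\), we take \(\vartheta=\pm\theta\) with \(\dot\vartheta=\omega\), and the assertions below on \(e_2,\ldots,e_n\) are void.
\medskip

\noindent\textbf{Step 2.} For \(i\geq2\), the reflection \(e_i\mapsto-e_i\) induces an isometry of \(F_\eps\) that fixes \(\gamma\) pointwise. Its two eigenspaces along \(\gamma\) are therefore \(g_{\dot\gamma}\)-orthogonal, parallel, and invariant under \(\mathcal R_{\dot\gamma}\). Consequently, the decomposition
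\[
T_\gamma M=\Pi\oplus\R e_2\oplus\cdots\oplus\R e_n,\qquad\Pi\coloneqq{\rm span}(\partial_x,\partial_\vartheta),
\]
has the same three properties. We compute \(g_{\dot\gamma}\) on its summands.

Let \(\xi\) be the Legendre transform of \(\dot\gamma\), and let \(\zeta\) be tangent at \(\xi\) to the unit sphere of \(T^*_\gamma M\). Differentiate \(G\) and \((F_\eps^*)^2/2\) twice along a curve in that sphere with initial velocity \(\zeta\). In view of \eqref{eq:dF}, this gives
\[
g^*_\xi(\xi,\xi)=1,\qquad g^*_\xi(\xi,\zeta)=0,\qquad g^*_\xi(\zeta,\zeta)=E^{-1}\,\Hess\,G(\zeta,\zeta).
\]
For the covector \(\zeta=\langle e_i,\cdot\rangle\), with \(i\geq2\), the last expression is \(2/(rE)\). Thus
\begin{equation}\label{eq:gei}
g_{\dot\gamma}(e_i,e_i)=e^{2b}.
\end{equation}
In the dual of \(\Pi\), with basis \((\d x,\d\vartheta)\), we have \(\xi=(p,J)\) and we may take \(\zeta=(-s_J,2p)\). Then \(\det(\xi,\zeta)=E\), and \eqref{eq:sJ} yields
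\[
\Hess\,G(\zeta,\zeta)=2s_J^2+4p^2s_{JJ}=\frac{4s(1+z)}{r}+\frac{8(1-s)z^2}{r}=\frac{4W}{r}.
\]
The determinant of \(g^*_\xi\) in the basis \((\d x,\d\vartheta)\) is therefore \(4W/(rE^3)\). Equivalently,
\begin{equation}\label{eq:gPi}
\det\big(g_{\dot\gamma}|_\Pi\big)=e^{2a}\quad\text{ in the basis }(\partial_x,\partial_\vartheta).
\end{equation}
The frame \((\partial_x,\partial_\vartheta,e_2,\ldots,e_n)\) has unit volume for the product measure, so \eqref{eq:gei} and \eqref{eq:gPi} prove ii).
\medskip

\noindent\textbf{Step 3.} The orthogonal complement of \(\dot\gamma\) is the sum of the parallel, \(\mathcal R_{\dot\gamma}\)-invariant lines \(\Pi\cap\dot\gamma^\perp\) and \(\R e_2,\ldots,\R e_n\). If \(\kappa\) is the eigenvalue of \(\mathcal R_{\dot\gamma}\) on one of these lines, then the signed length \(y\) of the component of any Jacobi field along that line satisfies \(\ddot y+\kappa y=0\).

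The vector field \(\partial_\vartheta\) is induced by a one-parameter group of isometries, so it is a Jacobi field. The signed length of its component orthogonal to \(\dot\gamma\) is the \(g_{\dot\gamma}\)-area of the pair \((\dot\gamma,\partial_\vartheta)\), namely \(y=e^a\dot x\). Using i), we get
\[
\dot y=e^a\big(Ua'+\tfrac12U'\big),\qquad\ddot y=e^a\dot x\,\Big(U\big(a''+(a')^2\big)+\tfrac32U'a'+\tfrac12U''\Big).
\]
Since \(y\neq0\), the eigenvalue on \(\Pi\cap\dot\gamma^\perp\) is \(\kappa_1\).

For \(i\geq2\), the rotations in the planes \({\rm span}(e_0,e_i)\) and \({\rm span}(e_1,e_i)\) give the Jacobi fields \(\cos\vartheta\,e_i\) and \(\sin\vartheta\,e_i\). Given a time \(t_0\), a linear combination of them has signed length \(y=e^b\cos(\vartheta-\vartheta(t_0))\), by \eqref{eq:gei}. At time \(t_0\) we have
\[
-\frac{\ddot y}{y}=\omega^2-\ddot b-\dot b^2=\omega^2-Ub''-\tfrac12U'b'-U(b')^2=\kappa_2.
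\]
Taking the trace, we obtain iii).
\end{proof}

\subsection{The curvature estimate}
The next lemma shows that all the derivatives in \eqref{eq:kappa} are dominated by the angular velocity.

\begin{lemma}\label{lem:key}
There is an absolute constant \(C\) with the following property. Let \(\gamma\) be as in Proposition \ref{prop:Ric}. At any time at which \(h(x)>0\), it holds that
\[
(\varphi')^2+|\varphi''|\leq C\big((h')^2+|hh''|\big)\,\omega^2\quad\text{ for each }\varphi\in\{U,a,b\}.
\]
\end{lemma}
\begin{proof}
Differentiating \eqref{eq:quad} and \(r^2=\eps^4+4h^2J^2\) at fixed \(J\), we obtain
\[
s'=-\frac{h'}{h}\,\frac{2h^2s^2}{r}=-\frac{h'}{h}\,s(1-z),\qquad z'=-z\frac{r'}{r}=-\frac{h'}{h}\,z(1-z^2).
\]
Consider on \(Q\coloneqq[0,1]\times(0,1]\), with coordinates \((s,z)\), the vector field
\[
\mathcal V\coloneqq s\,\partial_s+z(1+z)\,\partial_z.
\]
For any smooth function \(\varphi\) of \((s,z)\), the chain rule gives
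\begin{equation}\label{eq:chain}
\begin{split}
\varphi'&=-\frac{h'}{h}(1-z)\,\mathcal V\varphi,\\
\varphi''&=\frac{1-z}{h^2}\Big[\big((h')^2-hh''\big)\mathcal V\varphi+(h')^2\big((1-z)\mathcal V^2\varphi-z(1+z)\mathcal V\varphi\big)\Big].
\end{split}
\end{equation}

We claim that \(\mathcal V\varphi\) and \(\mathcal V^2\varphi\) are bounded on \(Q\) by an absolute constant for \(\varphi\in\{U,a,b\}\). In \eqref{eq:Uab}, the parameter \(\eps\) contributes only additive constants, so it suffices to consider \(U\), \(\log E\), \(\log z\), and \(\log W\). The first two are smooth on the closed square \([0,1]^2\), since \(E\geq1\). For the third one, \(\mathcal V\log z=1+z\) is a polynomial. Finally, \(W\) belongs to the ideal of \(\R[s,z]\) generated by \(s\) and \(z^2\). This ideal is preserved by \(\mathcal V\), because \(\mathcal Vs=s\) and \(\mathcal Vz^2=2(1+z)z^2\). Moreover,
\[
W\geq s+(1-s)z^2\geq\max\{s,z^2\}\quad\text{ on }Q.
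\]
Hence \(\mathcal VW/W\) and \(\mathcal V^2W/W\) are bounded, and so are \(\mathcal V\log W\) and \(\mathcal V^2\log W\). This proves the claim.

It now follows from \eqref{eq:chain} that \((\varphi')^2+|\varphi''|\) is at most an absolute constant times \(((h')^2+|hh''|)(1-z)/h^2\). By \eqref{eq:omega}, we have \((1-z)/h^2\leq4\omega^2\).
\end{proof}

\begin{theorem}[Curvature estimate]\label{thm:curv}
There is a constant \(C_n\), depending only on \(n\), such that the following holds. Assume that
\begin{equation}\label{eq:slow}
(h')^2+|hh''|\leq\delta\quad\text{ on }\R.
\end{equation}
Then for every \(\eps>0\), every unit-speed geodesic \(\gamma=(x,\theta)\) of \(F_\eps\) satisfies
\begin{equation}\label{eq:curv}
\big|\Ric(\dot\gamma)-(n-1)|\dot\theta|^2\big|+|\ddot\psi|+\dot\psi^2\leq C_n\delta\,|\dot\theta|^2,
\end{equation}
where \(\psi\) is associated with the product measure. If \(n=1\), then in addition
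\begin{equation}\label{eq:acc}
|\ddot x|\leq C_1\sqrt\delta\,|\dot\theta|,\qquad|\ddot\theta|\leq C_1\sqrt\delta\,|\dot\theta|^2.
\end{equation}
\end{theorem}
\begin{proof}
All the terms are continuous functions of the unit vector \(\dot\gamma\). By density, we may assume that \(\dot\gamma\) is generic, and that either \(h(x)>0\) or \(h\) vanishes near \(x\). In both cases
\[
(\varphi')^2+|\varphi''|\leq C\delta\,\omega^2\quad\text{ for each }\varphi\in\{U,a,b\}.
\]
In the first case this is Lemma \ref{lem:key}. In the second one, \(s\) and \(z\) are locally independent of \(x\), so that the left-hand side vanishes.

By Proposition \ref{prop:Ric} we have \(\psi=a+(n-1)b\), \(\dot\psi^2=U(\psi')^2\), and \(\ddot\psi=U\psi''+\frac12U'\psi'\). Together with \eqref{eq:kappa} and \(0\leq U\leq1\), this gives \eqref{eq:curv}. The bounds \eqref{eq:acc} follow from \(\ddot x=U'/2\) and \(\dot\omega=-2b'\dot x\,\omega\).
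\end{proof}

\section{Limit spaces and their isometries}\label{sec:limit}
Let \(\beta(t)\coloneqq e^{-1/(t(1-t))}\) for \(t\in(0,1)\) and \(\beta(t)\coloneqq0\) otherwise. We define
\[
h_0(x)\coloneqq\sum_{j\in\N}e^{-j^2}\beta(2^jx-1).
\]
The series converges uniformly with all its derivatives. Thus \(h_0\) is smooth on \(\R\), and it is positive exactly on the intervals \((2^{-j},2^{1-j})\), \(j\in\N\). Given \(c>0\), we consider a product \(\Omega=B\times S\) with a probability measure \(\bar\mm\) in one of the following two settings.
\begin{itemize}
\item[(I)] {\sc Closed case.} Here \(n\geq2\), \(B=\T\), and \(S=\Sph^n\). The function \(h\) is the \(1\)-periodic extension of \(c\,h_0|_{[0,1]}\), so that \(F_\eps\) descends to \(\Omega\). The measure \(\bar\mm\) is the normalised product measure.
\item[(II)] {\sc Planar case.} Here \(n=1\) and \(B=S=[-\alpha,\alpha]\) for some \(\alpha>0\). We take \(h(x)=c\,h_0(x/\alpha)\), and \(\bar\mm\) is the normalisation of \(e^{-x^2-\theta^2}\d x\,\d\theta\).
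\end{itemize}
We denote by \(\sfd_B\) and \(\sfd_S\) the standard length distances of the factors, and by \(I_1,I_2,\ldots\subseteq B\) the components of \(\{h>0\}\), in order of decreasing length. For \(\eps\geq0\) and \(y,y'\in\Omega\), we let
\[
\sfd_\eps(y,y')\coloneqq\inf\bigg\{\int_0^1F_\eps(\dot\gamma)\,\d t\;\bigg|\;\gamma\colon[0,1]\to\Omega\text{ is a Lipschitz curve from }y\text{ to }y'\bigg\}.
\]

\subsection{The limit space}
\begin{definition}[The space \(\X\)]\label{def:X}
We let \((\X,\sfd)\) be the metric quotient of the pseudometric space \((\Omega,\sfd_0)\), with projection \(q\colon\Omega\to\X\), and we set \(\mm\coloneqq q_\#\bar\mm\). The sets \(\X_j\coloneqq q(I_j\times S)\) are the \textbf{beads} of \(\X\).
\end{definition}

\begin{proposition}[Convergence]\label{prop:limit}
In both cases \({\rm(I)}\) and \({\rm(II)}\), the following hold:
\begin{itemize}
\item[\(\rm i)\)] \((\X,\sfd,\mm)\) is a metric measure space, and it is the measured Gromov--Hausdorff limit of \((\Omega,\sfd_\eps,\bar\mm)\) as \(\eps\searrow0\).
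\item[\(\rm ii)\)] If \(y=(x,\theta)\) and \(y'=(x',\theta')\), and no interval \(I_j\) contains both \(x\) and \(x'\), then
\begin{equation}\label{eq:dist}
\sfd_0(y,y')=\sfd_B(x,x').
\end{equation}
\item[\(\rm iii)\)] As a topological space, \(\X\) is obtained from \(\Omega\) by collapsing each set \(\{x\}\times S\) with \(h(x)=0\) to a point. The diameter of \(\X_j\) is at most the length of \(I_j\).
\end{itemize}
\end{proposition}
\begin{proof}
\ \\
\(\bf i)\) Since \(F_0\leq F_\eps\leq F_0+\eps|w|\), we have \(\sfd_\eps\searrow\sfd_0\) pointwise. For \(\eps\leq1\) we have \(\sfd_\eps\leq\sfd_1\), so these functions are equicontinuous on the compact set \(\Omega\times\Omega\), and the convergence is uniform. Hence \(q\) is a continuous surjection that pushes \(\bar\mm\) forward to \(\mm\), and its distortion with respect to \(\sfd_\eps\) tends to \(0\).\\
\(\bf ii)\) By \eqref{eq:Fbounds}, the inequality \(\sfd_0(y,y')\geq\sfd_B(x,x')\) holds for all pairs. Under our assumption, a shortest closed arc from \(x\) to \(x'\) contains a zero \(x_0\) of \(h\). Follow that arc from \((x,\theta)\) to \((x_0,\theta)\), move within \(\{x_0\}\times S\) to \((x_0,\theta')\), and follow the rest of the arc to \((x',\theta')\). As \(F_0(u,0)=|u|\) and \(F_0(0,w)=h|w|\), this curve has length \(\sfd_B(x,x')\).\\
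\(\bf iii)\) If \(\sfd_0(y,y')=0\), then \(x=x'\). If \(h(x)>0\), then \eqref{eq:Fbounds} shows that \(F_0\) is comparable to the product metric near \(\{x\}\times S\), so that also \(\theta=\theta'\). If \(h(x)=0\), then \(\sfd_0\) vanishes on \(\{x\}\times S\). This identifies the fibres of \(q\), which is a quotient map because \(\Omega\) is compact. Lastly, two points of \(\X_j\) can be joined through the point over either endpoint of \(I_j\), and the lengths of the two resulting curves add up to twice the length of \(I_j\).
\end{proof}

From now on we identify \(\X_j\) with \(I_j\times S\).

\subsection{The isometry group}
Given \(A=(A_j)_j\in\Iso(S)^\N\), we define the bijection \(\Phi_A\colon\X\to\X\) by
\begin{equation}\label{eq:Phi}
\Phi_A(x,\theta)\coloneqq(x,A_j\theta)\quad\text{ for }(x,\theta)\in\X_j,
\end{equation}
and we let \(\Phi_A\) fix every point outside the beads.

\begin{proposition}[Independent symmetries of the beads]\label{prop:action}
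In both cases \({\rm(I)}\) and \({\rm(II)}\), the map \(A\mapsto\Phi_A\) is an embedding of the compact group \(\Iso(S)^\N\) into \(\Iso(\X,\sfd,\mm)\). In particular, neither \(\Iso(\X,\sfd,\mm)\) nor \(\Iso(\X,\sfd)\) is a Lie group.
\end{proposition}
\begin{proof}
On \(\X_j\), the map \(\Phi_A\) agrees with the map induced by \({\rm id}_B\times A_j\). The latter preserves \(F_0\) and \(\bar\mm\) on the whole of \(\Omega\). Hence \(\Phi_A\) preserves \(\mm\), as well as the distance between any two points of the same bead. For every other pair of points the distance is given by \eqref{eq:dist}, and it is preserved because \(\Phi_A\) does not change \(x\).

The map \(A\mapsto\Phi_A\) is an injective homomorphism. The displacement of \(\Phi_A\) on \(\X_j\) is at most \(\max h\cdot\max_\theta\sfd_S(\theta,A_j\theta)\). It is also at most \({\rm diam}(\X_j)\), which tends to \(0\) as \(j\to\infty\). Therefore the homomorphism is continuous, and it is an embedding by compactness.

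Since \(\Iso(S)\) is non-trivial, so are the subgroups \(\{\Phi_A:A_1=\cdots=A_k={\rm id}\}\). They shrink to the identity as \(k\to\infty\), which cannot happen in a Lie group.
\end{proof}

\begin{proposition}[The full isometry group]\label{prop:full}
In case \({\rm(I)}\), every isometry of \((\X,\sfd)\) is of the form \(\Phi_A\) for some \(A\in{\rm O}(n+1)^\N\).
\end{proposition}
\begin{proof}
Let \(T\) be an isometry of \(\X\).\\
\textbf{Step 1.} Near a point of a bead, \(\X\) is a manifold of dimension \(n+1\geq3\). Any other point lies over a zero \(x_0\) of \(h\), and its small punctured neighbourhoods are disconnected by the sign of \(x-x_0\). Thus \(T\) preserves \(\bigcup_j\X_j\), and it permutes the beads, which are the components of this set. The boundary of \(\X_j\) consists of two points at distance \(2^{-j}\), so \(T(\X_j)=\X_j\) for every \(j\). The point \(o_j\) over \(2^{-j}\) is the only common boundary point of \(\X_j\) and \(\X_{j+1}\), hence \(T(o_j)=o_j\). On \(\X_j\) we have \(\sfd(o_j,(x,\theta))=x-2^{-j}\) by \eqref{eq:dist}. It follows that
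\[
T(x,\theta)=(x,T_x\theta)\quad\text{ for }(x,\theta)\in\X_j,
\]
where each \(T_x\) is a homeomorphism of \(\Sph^n\). By \eqref{eq:Fbounds} and the continuity of \(h\),
\[
\sfd\big((x,\theta),(x,\theta')\big)=\big(h(x)+o(1)\big)\,\sfd_S(\theta,\theta')\quad\text{ uniformly as }\sfd_S(\theta,\theta')\to0.
\]
Hence \(T_x\) preserves the length of curves in \(\Sph^n\), so that \(T_x\in{\rm O}(n+1)\).
\medskip

\noindent\textbf{Step 2.} Let \(x<x'\) belong to \(I_j\), and put \(\varrho\coloneqq\int_x^{x'}(2h(t))^{-1}\,\d t\). We claim that
\begin{equation}\label{eq:cone}
\sfd\big((x,\theta),(x',\theta')\big)=x'-x\quad\Longleftrightarrow\quad\sfd_S(\theta,\theta')\leq\varrho.
\end{equation}
If \(2h|w|\leq1\), then \(F_0(1,w)\leq\max_{|p|\leq1}\{p+\frac12(1-p^2)\}=1\). When \(\sfd_S(\theta,\theta')\leq\varrho\), the two points are joined by a curve \(t\mapsto(t,\theta(t))\) whose velocity is always of this form. This gives one implication.

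For the converse, choose a compact interval \(I'\subseteq I_j\) containing \([x,x']\) in its interior. A curve between the two points that leaves \(I'\times\Sph^n\) has length at least \(x'-x+2\,{\rm dist}([x,x'],\partial I')\). Now let \(0<J\leq\min_{I'}h\). Taking \(p=\sqrt{1-J/h}\) in \eqref{eq:F}, we see that \(F_0(u,w)\geq u\sqrt{1-J/h}+J|w|\) over \(I'\). A curve that stays in \(I'\times\Sph^n\) therefore has length at least
\[
\int_x^{x'}\sqrt{1-\frac{J}{h(t)}}\,\d t+J\,\sfd_S(\theta,\theta')=x'-x+J\big(\sfd_S(\theta,\theta')-\varrho\big)+O(J^2).
\]
If \(\sfd_S(\theta,\theta')>\varrho\), this exceeds \(x'-x\) for small \(J\). Thus \eqref{eq:cone} is proved.
\medskip

\noindent\textbf{Step 3.} By \eqref{eq:cone}, the isometry \(T_{x'}\) maps the closed ball of radius \(\varrho\) centred at \(\theta\) onto the one centred at \(T_x\theta\). If \(x'\) is close to \(x\), then \(\varrho<\pi\), and a ball of radius \(\varrho\) determines its centre. Hence \(T_{x'}=T_x\). As \(I_j\) is connected, \(x\mapsto T_x\) is constant on \(I_j\), which proves the statement.
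\end{proof}

\section{Failure of the Lie property}
\subsection{Limits of closed Finsler manifolds}
\begin{theorem}[A Finsler Ricci limit with infinite-dimensional isometry group]\label{thm:main}
Let \(n\geq2\) and \(N\in(n+1,\infty)\). Then there exist smooth reversible Finsler structures \(F_\eps\), \(\eps>0\), on \(\T\times\Sph^n\) with the following properties:
\begin{itemize}
\item[\(\rm i)\)] Each \(F_\eps\) has \(\Ric\geq0\), as well as \(\Ric_N\geq0\) with respect to the normalised product measure.
\item[\(\rm ii)\)] As \(\eps\searrow0\), these manifolds converge in the measured Gromov--Hausdorff sense to a compact \(\CD(0,N)\) space \((\X,\sfd,\mm)\).
\item[\(\rm iii)\)] As topological groups,
\[
\Iso(\X,\sfd)=\Iso(\X,\sfd,\mm)\cong{\rm O}(n+1)^\N.
\]
\item[\(\rm iv)\)] Outside a closed, countable, \(\mm\)-negligible set, \(\X\) is a manifold of dimension \(n+1\), and at each of its points the tangent cone is unique and is an \((n+1)\)-dimensional normed space.
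\end{itemize}
\end{theorem}
\begin{proof}
Choose \(\delta>0\) so that
\[
C_n\delta\Big(1+\frac{1}{N-n-1}\Big)\leq\frac{n-1}{2}.
\]
Consider case (I), with \(c\) so small that \(h\) satisfies \eqref{eq:slow}. By \eqref{eq:curv}, both \(\Ric(u,w)\) and \(\Ric_N(u,w)\) are at least \(\frac{n-1}{2}|w|^2\), for every unit vector \((u,w)\) and every \(\eps>0\). This proves i).

Item ii) follows from i), Theorem \ref{thm:Ohta}, Proposition \ref{prop:limit} i), and Theorem \ref{thm:stab}. Item iii) is given by Propositions \ref{prop:action} and \ref{prop:full}.

As for iv), the zero set of \(h\) in \(\T\) is countable, so the complement of the beads is closed, countable, and \(\mm\)-negligible. On each bead, \(F_0\) is a continuous field of norms. In a chart around a point \(y\) of a bead, the ratio between \(\sfd\) and the distance of the norm \(F_0|_{T_y\Omega}\) therefore tends to \(1\) for pairs of points approaching \(y\). This identifies the tangent cone at \(y\).
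\end{proof}

\begin{corollary}\label{cor:abelian}
Let \(N>3\). Then there is a compact three-dimensional \(\CD(0,N)\) space on which every compact metrisable abelian group acts continuously and effectively by measure-preserving isometries.
\end{corollary}
\begin{proof}
Take \(n=2\) in Theorem \ref{thm:main}. Countably many characters separate the points of a compact metrisable abelian group, so that it embeds into \({\rm SO}(2)^\N\subseteq{\rm O}(3)^\N\).
\end{proof}

\begin{remark}{\rm
The structures \(F_\eps\) are not uniformly elliptic as \(\eps\searrow0\). Indeed, \(g_{\partial_x}\) is the product metric \(\d x^2+\eps^2g_{\Sph^n}\), whereas \(F_\eps(0,w)^2=(\eps^2+h^2)|w|^2\). In the limit, the unit ball of \(F_0\) has the flat faces \(\{u=\pm1,\ 2h|w|\leq1\}\), and the geodesics of \(\X\) branch.
}\end{remark}

\subsection{Arbitrary curvature bounds and \texorpdfstring{\(N>2\)}{N>2}}
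In the planar case, a Gaussian weight takes over the role of the curvature of the sphere.

\begin{theorem}[\(\CD(K,N)\) spaces with non-Lie isometry group]\label{thm:allKN}
Let \(K\in\R\) and \(N\in(2,\infty)\). Then there exists a compact \(\CD(K,N)\) space \((\X,\sfd,\mm)\) such that \(\Iso(\X,\sfd,\mm)\) contains a compact subgroup isomorphic to \((\Z/2\Z)^\N\). In particular, neither \(\Iso(\X,\sfd)\) nor \(\Iso(\X,\sfd,\mm)\) is a Lie group.
\end{theorem}
\begin{proof}
Choose \(\alpha\in(0,1/4]\) and \(\delta>0\) so that
\begin{equation}\label{eq:choice}
C_1\delta+6C_1\sqrt\delta+\frac{2C_1\delta+16\alpha^2}{N-2}\leq1.
\end{equation}
Consider case (II), with \(c\) so small that \(h\leq1/2\) and \eqref{eq:slow} holds. Let \(\eps\in(0,1/2]\). We regard \(\Omega=[-\alpha,\alpha]^2\) as a subset of the complete Finsler manifold \((\R^2,F_\eps)\), and we extend \(\bar\mm\) to \(\R^2\) by the same formula.\\
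\textbf{Step 1.} We check that minimising geodesics between points of \(\Omega\) stay in \(\Omega\). The function \(F_\eps^2\) is strictly convex on each tangent space and even in \(u\) and in \(w\). Hence \(F_\eps\) strictly decreases when a non-zero component of a vector is replaced by zero. Let \(P\colon\R^2\to\Omega\) truncate both coordinates to \([-\alpha,\alpha]\). Since \(h\) vanishes outside \((-\alpha,\alpha)\), the map \(P\) does not change the value of \(h\). Composing a Lipschitz curve with \(P\) replaces, at almost every time, some components of its velocity by zero and keeps the other ones. If the curve starts in \(\Omega\) and leaves it, a non-zero component is removed on a set of times of positive measure. Such a curve cannot be minimising between two points of \(\Omega\).
\medskip

\noindent\textbf{Step 2.} Let \(\gamma=(x,\theta)\) be a unit-speed geodesic, considered at a time at which it lies in \(\Omega\), and put \(\sigma\coloneqq(\dot x^2+\dot\theta^2)^{1/2}\). By \eqref{eq:Fbounds} we have \(1\leq|\dot x|+|\dot\theta|\). Thus \(\sigma^2\geq1/2\) and \(|\dot\theta|\leq2\sigma^2\). Up to a constant, the weight of \(\bar\mm\) along \(\gamma\) is \(\psi+\chi\), where \(\psi\) is as in Theorem \ref{thm:curv} and \(\chi\coloneqq x^2+\theta^2\). Using \eqref{eq:acc}, we get
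\[
\dot\chi^2\leq8\alpha^2\sigma^2,\qquad\ddot\chi=2\sigma^2+2x\ddot x+2\theta\ddot\theta\geq\big(2-6C_1\sqrt\delta\big)\sigma^2.
\]
Combining this with \eqref{eq:curv} and \eqref{eq:choice}, we find
\[
\Ric_N(\dot\gamma)=\Ric(\dot\gamma)+\ddot\psi+\ddot\chi-\frac{(\dot\psi+\dot\chi)^2}{N-2}\geq\sigma^2\geq\frac12.
\]

\noindent\textbf{Step 3.} By Theorem \ref{thm:Ohta}, each \((\Omega,\sfd_\eps,\bar\mm)\) is a \(\CD(1/2,N)\) space. Its diameter is at most \(4\alpha\leq1\), by \eqref{eq:Fbounds}. Theorem \ref{thm:stab} and Proposition \ref{prop:limit} show that \((\X,\sfd,\mm)\) is a \(\CD(1/2,N)\) space too. After multiplying the distance by a small constant, it becomes a \(\CD(K,N)\) space with the same isometries. Since \(\Iso(S)\cong\Z/2\Z\), Proposition \ref{prop:action} completes the proof.
\end{proof}

\section{Bibliographical notes}\label{sec:bib}
\subsection*{Preliminaries}
We have used Sturm's formulation \cite{Sturm} of the curvature-dimension condition. Theorems \ref{thm:stab} and \ref{thm:Ohta} also hold for the Lott--Villani formulation, see \cite{LV,Ohta} and \cite[Chapter 29]{Villani}, so the same is true of our results.

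\subsection*{Finsler structures on cylinders}
Reading off curvature from the Jacobi fields generated by symmetries is classical for surfaces of revolution and warped products. Ohta's splitting theorem \cite{OhtaSplit} says that a complete Finsler manifold with \(\Ric_N\geq0\) that contains a line splits off \(\R\) diffeomorphically and as a measure space. The manifolds of Section \ref{sec:cyl} are products in exactly this sense, although their distance is far from being a product distance.

\subsection*{Limit spaces and their isometries}
The idea of producing small subgroups from infinitely many shrinking beads is due to Sosa \cite{Sosa}, whose \(\MCP\) example builds on a construction of Ketterer and Rajala \cite{KR}. The use of the flat faces of a norm to build spaces with unexpected curvature bounds appears in \cite{KR,Rajala}.

The closest \(\CD\) examples are those of Magnabosco \cite{Mag1,Mag2}. They are weighted subsets of \((\R^2,\ell^\infty)\) whose height varies slowly and may vanish, and in which a transversal weight compensates for the variation of the height. He used them to show that \(\CD\) spaces can branch, have non-constant dimension, and fail to split. Our limit spaces rest on the same balance between a flat face and transversal curvature. The new ingredients are the explicit smooth structures \eqref{eq:F}, the estimate of Theorem \ref{thm:curv}, which is uniform in \(\eps\), and their consequences for isometry groups.

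\subsection*{Failure of the Lie property}
The proofs of the Lie property in \cite{CC,CN,GS,Sosa} combine information on tangent cones with a mechanism that prevents a non-trivial isometry from fixing a large set. Whether general \(\CD(K,N)\) spaces are rectifiable is an open problem, on which progress was recently made in \cite{MMR,MR,Li}. By Theorem \ref{thm:main} iv), a positive solution would not imply the Lie property, even for spaces of constant dimension.

\section*{Main notation}
\begin{tabular}{ll}
\(\Iso(\X,\sfd)\), \(\Iso(\X,\sfd,\mm)\) & Isometries and measure-preserving isometries\\
\(\Ric_N\), \(\psi\) & Weighted Ricci curvature and weight, Definition \ref{def:RicN}\\
\(F_\eps\) & The Finsler structures, Definition \ref{def:F}\\
\(J\), \(\omega\) & Angular momentum \(|\eta|\) and angular speed \(|\dot\theta|\)\\
\(r\), \(s\), \(z\) & Auxiliary functions of \((x,J)\), \eqref{eq:rsz}\\
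\(E\), \(W\), \(U\), \(a\), \(b\) & Functions of \((s,z)\), \eqref{eq:EW} and \eqref{eq:Uab}\\
\(\X\), \(\X_j\) & The limit space and its beads, Definition \ref{def:X}\\
\(\Phi_A\) & The isometry acting by \(A_j\) on the \(j\)-th bead, \eqref{eq:Phi}
\end{tabular}

\small
\begin{thebibliography}{99}
\bibitem{CC} {\sc J.~Cheeger and T.~H. Colding}, {\em On the structure of spaces with Ricci curvature bounded below. II}, J. Differential Geom., 54 (2000), pp.~13--35.

\bibitem{CN} {\sc T.~H. Colding and A.~Naber}, {\em Sharp H\"older continuity of tangent cones for spaces with a lower Ricci curvature bound and applications}, Ann. of Math. (2), 176 (2012), pp.~1173--1229.

\bibitem{DH} {\sc S.~Deng and Z.~Hou}, {\em The group of isometries of a Finsler space}, Pacific J. Math., 207 (2002), pp.~149--155.

\bibitem{FY} {\sc K.~Fukaya and T.~Yamaguchi}, {\em Isometry groups of singular spaces}, Math. Z., 216 (1994), pp.~31--44.

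\bibitem{GS} {\sc L.~Guijarro and J.~Santos-Rodr\'iguez}, {\em On the isometry group of \(RCD^*(K,N)\)-spaces}, Manuscripta Math., 158 (2019), pp.~441--461.

\bibitem{KR} {\sc C.~Ketterer and T.~Rajala}, {\em Failure of topological rigidity results for the measure contraction property}, Potential Anal., 42 (2015), pp.~645--655.

\bibitem{Li} {\sc S.~Li}, {\em The measure contraction property and rectifiability}. Preprint, arXiv:2610.39083, 2026.

\bibitem{LV} {\sc J.~Lott and C.~Villani}, {\em Ricci curvature for metric-measure spaces via optimal transport}, Ann. of Math. (2), 169 (2009), pp.~903--991.

\bibitem{Mag1} {\sc M.~Magnabosco}, {\em Example of an highly branching CD space}, J. Geom. Anal., 32 (2022), Paper No.~173.

\bibitem{Mag2} {\sc M.~Magnabosco}, {\em Examples of \(CD(0,N)\) spaces with non-constant dimension}. Preprint, 2023.

\bibitem{MMR} {\sc M.~Magnabosco, A.~Mondino, and T.~Rossi}, {\em On the rectifiability of \(\CD(K,N)\) and \(\MCP(K,N)\) spaces with unique tangents}. Preprint, arXiv:2505.01151, 2025.

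\bibitem{MR} {\sc M.~Magnabosco and T.~Rossi}, {\em Sub-Finsler Carnot groups do not satisfy the curvature-dimension condition}. Preprint, arXiv:2612.07494, 2026.

\bibitem{MS} {\sc S.~B. Myers and N.~E. Steenrod}, {\em The group of isometries of a Riemannian manifold}, Ann. of Math. (2), 40 (1939), pp.~400--416.

\bibitem{Ohta} {\sc S.~Ohta}, {\em Finsler interpolation inequalities}, Calc. Var. Partial Differential Equations, 36 (2009), pp.~211--249.

\bibitem{OhtaSplit} {\sc S.~Ohta}, {\em Splitting theorems for Finsler manifolds of nonnegative Ricci curvature}, J. Reine Angew. Math., 700 (2015), pp.~155--174.

\bibitem{OhtaBook} {\sc S.~Ohta}, {\em Comparison Finsler geometry}, Springer Monographs in Mathematics, Springer, Cham, 2021.

\bibitem{Rajala} {\sc T.~Rajala}, {\em Failure of the local-to-global property for \(CD(K,N)\) spaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5), 15 (2016), pp.~45--68.

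\bibitem{Sosa} {\sc G.~Sosa}, {\em The isometry group of an \(\RCD^*\) space is Lie}, Potential Anal., 49 (2018), pp.~267--286.

\bibitem{Sturm} {\sc K.-T. Sturm}, {\em On the geometry of metric measure spaces. II}, Acta Math., 196 (2006), pp.~133--177.

\bibitem{Villani} {\sc C.~Villani}, {\em Optimal transport. Old and new}, vol.~338 of Grundlehren der mathematischen Wissenschaften, Springer, Berlin, 2009.
\end{thebibliography}
\end{document}
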